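\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\def\be{\begin{equation}}\def\ee{\end{equation}}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Vol}{Vol}\DeclareMathOperator{\diag}{diag}
\def\d{{\rm d}}\def\nn{\mathcal N}
\def\Nf{N_{\rm f}}\def\Na{N_{\rm a}}
\def\F{\mathscr F}\def\R{\mathscr R}\def\M{\mathcal M}
\def\Fb{\mathcal F}\def\Fp{\mathcal F_{\rm s}}\def\Fd{\mathcal F_{\rm d}}
\def\wdv{W_{\rm DV}}\def\wl{W_{\rm low}}\def\wt{W_{\rm tree}}

\title{The Dijkgraaf-Vafa Equations for Any Number of Adjoint Fields\\
and application to non-commuting vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized Konishi anomaly equations determine the chiral expectation
values of a supersymmetric gauge theory up to finitely many constants.
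Dijkgraaf and Vafa conjectured that these constants extremize a glueball
superpotential. The existing derivations of this second statement use a
spectral curve or an $\nn=2$ parent theory. We derive it for the
${\rm U}(N)$ theory with any number of adjoint fields and flavors and an
arbitrary single-trace superpotential, around every non-degenerate classical
vacuum. The adjoint fields need not commute in the vacuum, and the matrix
model need not be solvable. We assume the weak form of the conjecture,
holomorphy, the existence of the quantum effective superpotential and of
finite $N$ trace relations, and that one gluino condensate is non-zero. These
conditions fix the Veneziano-Yankielowicz terms in all the vacua, up to a
single rescaling of the instanton factor, and they exclude Kovner-Shifman
vacua.
\end{abstract}

\section{General presentation}

This paper derives the Dijkgraaf-Vafa equations \cite{DV} for the gluino
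condensates $s_I$,
\be\label{DVeq}\frac{\partial\wdv}{\partial s_I}=0\, ,\ee
in $\nn=1$ ${\rm U}(N)$ gauge theories with any number of adjoint fields and
flavors, coupled by an arbitrary single-trace superpotential. The conjecture
of \cite{DV} has two parts. The weak form expresses all the chiral expectation
values in terms of the $s_I$, through the planar diagrams of a matrix model.
It rests on superspace perturbation theory \cite{DGLVZ} and on the generalized
Konishi anomaly \cite{CDSW}. The strong form is \eqref{DVeq}, with a definite
Veneziano-Yankielowicz term \cite{VY} in $\wdv$. As in Ferrari's paper
\cite{F1}, we assume the weak form and prove the strong form.

Ferrari argued in \cite{F1} that \eqref{DVeq} follows from gauge invariance
and a Ward identity. The argument uses the reformulation of \eqref{DVeq} as a
quantization of the periods of the resolvent \cite{CSW}. It thus applies when
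the anomaly equations can be solved on a Riemann surface, as for one adjoint
field or for two fields coupled by $\Tr XY$. It leaves room for Kovner-Shifman
vacua \cite{KS}, and it depends on the non-perturbative definition of
$\det(z-X)$, as noted in \cite{F2}. For one adjoint field and $\Nf\leq 2N$
flavors the problem was then settled in two ways. The first uses the trace
relations of the chiral ring \cite{F2,FW} (see also \cite{Svr}). The second
uses instanton calculus and also proves the weak form \cite{micro}. For
deformations of the $\nn=2^*$ theory, the curve is known from instanton
calculus \cite{NO,NP}, and its relation to the critical points of $\wdv$ was
established in \cite{Hol}. A generic superpotential for two or more adjoint
fields has neither a known spectral curve nor an $\nn=2$ limit. An extension to
theories without such a limit was anticipated in \cite{F2}, but to our
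knowledge none has been given.

Our proof has two steps. We first treat a reference family of superpotentials,
chosen because it has vacua of every possible type, including those in which
the adjoint fields form irreducible blocks of any size. There we follow the
strategy of \cite{F2}: the trace relations are determined in the Coulomb
vacuum and then imposed in the others. No instanton calculation is needed. We
then show that all the superpotentials having a vacuum of a given type form a
connected family, along which \eqref{DVeq} propagates. This step builds on the
observation of \cite{CDSW} that the ambiguity in $\wdv$ does not depend on the
couplings. It does not require solving the matrix model away from the
reference family.

Section 2 defines the models and states the hypotheses and the theorem.
Section 3 treats the reference family and Section 4 the general case. In
Section 5 we apply the result to the two-adjoint model of \cite{F1} and to the
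vacua of the $\nn=1^*$ theory.

\section{Introductory material and discussion}

\subsection{The models and their classical vacua}

The fields are $\Na$ adjoints $X_i$ and $\Nf\geq0$ flavors $Q_f$,
$\tilde Q^f$. We take $\Na\geq 2$; the simpler case $\Na=1$ is covered in
Section \ref{Snote}. The tree-level superpotential is
\be\label{Wtree}\wt=\sum_K t_K\,\mathcal O_K\, ,\qquad
\mathcal O_K=\Tr m(X)\quad\text{or}\quad \tilde Q^f m(X)\,Q_{f'}\, ,\ee
where $m$ runs over the monomials of degree at most $L$ in the non-commuting
variables $X_i$, including $m=1$. We are free to increase $L$. The
theories are defined with an ultraviolet cutoff, set equal to one, and $q$ is
the instanton factor. The glueball field $S\propto\Tr W^\alpha W_\alpha$ is
normalized to couple to $\ln q$.

A classical vacuum is a closed ${\rm GL}(N,\mathbb C)$ orbit of critical
points of $\wt$. Closed orbits are direct sums of irreducible blocks
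\cite{LP},
\be\label{blocks}\mathbb C^N=E_0\oplus\bigoplus_{I=1}^r
E_I\otimes\mathbb C^{N_I}\, ,\qquad d_I=\dim E_I\, ,\qquad N_I\geq1\, .\ee
The $X_i$ act irreducibly and inequivalently on $E_1,\ldots,E_r$. The quarks
are maps $\mathbb C\to E_0$ and $E_0\to\mathbb C$, and $E_0\oplus\mathbb C$ is
irreducible under the set of all the fields. The block $E_0$ may be absent,
$d_0=0$. The unbroken group is $\prod_I{\rm U}(N_I)$. We call
$(d_0;d_I,N_I)$ the \emph{type} of the vacuum.

A vacuum is \emph{non-degenerate} if all the zero modes of the Hessian of
$\wt$ are gauge transformations. We shall see that, for large $L$ and generic
couplings, every vacuum is non-degenerate. For a given type, $\M$ denotes the
manifold of pairs consisting of a superpotential and a non-degenerate vacuum
of that type, with labelled blocks. The $t_K$ are local coordinates on $\M$.

\subsection{The Dijkgraaf-Vafa superpotential}

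The matrix integral is $Z=\int e^{-\wt/g}$, divided by the volume of the gauge
group. It is expanded around the configuration \eqref{blocks}, with $N_I$
replaced by $n_I=s_I/g$. The sphere and disk terms in
$\ln Z=\Fp/g^2+\Fd/g+\cdots$ are
\begin{align}
\label{Fs}\Fp&=-\sum_I v_Is_I+\frac12\sum_I s_I^2\Bigl(\ln s_I-\frac32\Bigr)
-\frac12\sum_{I,J}s_Is_J\ln D_{IJ}+O(s^3)\, ,\\
\label{Fd}\Fd&=-v_0-\sum_I s_I\ln D_{I0}+O(s^2)\, ,
\end{align}
where $v_I$ is the value of $\wt$ on $E_I$. The remainders are sums of planar
diagrams. They converge for small $s$ \cite{KNN} and are holomorphic on $\M$.
We use the measure defined by the trace metric on hermitian matrices, with no
additional constant. The one-loop coefficients are then
\be\label{Ddef}D_{IJ}=d_I^{\,\delta_{IJ}}\,
\frac{\det{}'H_{IJ}}{\det{}'\Delta_{IJ}}\, ,\qquad
\Delta\zeta=\sum_i\bigl[X_i,[X_i,\zeta]\bigr]
+\sum_f\bigl\{Q_f\tilde Q^f,\zeta\bigr\}\, .\ee
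Here $H$ is the Hessian, the indices select the fluctuations between one copy
of $E_I$ and one copy of $E_J$, and the prime removes the zero modes. The
quark components along $E_I$ belong to the sector $(I,0)$. The factor $d_I$
comes from the volume of the unbroken group. Equation \eqref{Ddef} is the
Faddeev-Popov formula \cite{DGKV} in the background Landau gauge. Any other
linear gauge gives the same function, which is thus holomorphic and non-zero
on all of $\M$.

The anomaly equations do not force the multiplicities to be integers
\cite{F2,FW}. We therefore replace the $N_I$ by unknowns $\nu_I$ and set
\be\label{Phi}\Phi=-\sum_I\nu_I\frac{\partial\Fp}{\partial s_I}-\Fd
+\sum_I d_Is_I\ln q\, ,\qquad \wdv=\Phi\big|_{\nu_I=N_I}\, .\ee
We also define
\be\label{pisigma}\pi_I=\frac{\partial\Phi}{\partial s_I}
=\ln\frac{q^{d_I}}{y_I}\, ,\qquad
\sigma_I=\frac{\partial\Phi}{\partial\nu_I}\, .\ee
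By \eqref{Fs} and \eqref{Fd},
\be\label{yexp}\ln y_I=\nu_I\ln s_I-\sum_J\nu_J\ln D_{IJ}-\ln D_{I0}+O(s)\, ,
\qquad\sigma_I=v_I+O(s\ln s)\, .\ee
When $\nu=N$, meaning $\nu_I=N_I$ for all $I$, the function $y_I$ is
single-valued and holomorphic near $s=0$. With all the branches of the
logarithms allowed, the equations \eqref{DVeq} read $y_I=q^{d_I}$, that is,
\be\label{DVexp}s_I^{N_I}=q^{d_I}D_{I0}\prod_J D_{IJ}^{N_J}\,
\bigl(1+O(s)\bigr)\, .\ee
They have $\prod_IN_I$ solutions that tend to zero with $q$.

\subsection{The hypotheses}\label{Shyp}

\noindent\textbf{H1 (weak conjecture and holomorphy).} \emph{The quantum vacua
that reduce to a non-degenerate classical vacuum when $q\to0$ are described by
numbers $s_I\to0$ and $\nu_I\to N_I$ such that, for monomials of any degree,}
\be\label{weak}\langle\mathcal O_K\rangle=\frac{\partial\Phi}{\partial t_K}\, ,
\qquad\langle S\rangle=q\frac{\partial\Phi}{\partial q}=\sum_Id_Is_I\, .\ee
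\emph{These vacua form a non-empty finite branched cover of a neighborhood of
$q=0$ in $\M\times\mathbb C$, on which $s_I$ and $\nu_I$ are holomorphic.}

\smallskip
The derivatives in \eqref{weak} are taken at fixed $s$ and $\nu$. The last
sentence says that there are finitely many vacua and that they depend
analytically on the couplings (compare \cite{F3}). Some of the $s_I$ may
vanish identically.

\smallskip
\noindent\textbf{H2 (effective superpotential).} \emph{Along any holomorphic
family of vacua there is locally a function $\wl$ such that}
\be\label{dW}\d\wl=\sum_K\langle\mathcal O_K\rangle\,\d t_K
+\langle S\rangle\,\d\ln q\, .\ee

The other two hypotheses are needed only for the \emph{reference family}
\be\label{ref}\wt=\Tr V(X)-\frac12\Tr\bigl(Y^2+[X,Y]^2\bigr)
+\frac12\sum_{i\geq3}\Tr X_i^2+\tilde Q^1U(X)Q_1
+\sum_{f\geq2}\tilde Q^fQ_f\, ,\ee
where $X=X_1$ and $Y=X_2$. The polynomial $V$ varies, and we take $L\geq3N$.
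The polynomial $U(x)=\prod_{A=1}^N(x-b_A)$ is fixed, with roots distinct
modulo $\mathbb Z$. If $\Nf=0$ we drop the quarks and put $U=1$.

Let $u_k=\langle\Tr X^k\rangle$. Because $X$ is an $N\times N$ matrix, each
$\Tr X^k$ is a polynomial in the first $N$ traces, up to instanton corrections
which are themselves chiral operators. The family \eqref{ref} has a
non-anomalous R-symmetry. The field $X$ is neutral, the other matter fields
and $W_\alpha$ have charge one, and the coefficients of $V$ have charge two.
No charge is negative, so the corrections can involve only $q$ and traces of
$X$. This is the reasoning of \cite{F2,FW}, and we adopt its conclusion.

\smallskip
\noindent\textbf{H3 (finite $N$).} \emph{In the vacua of the reference family,}
\be\label{rel}u_k=\mathscr P_k(u_1,\ldots,u_N;q)\, ,\qquad k>N\, .\ee
\emph{The $\mathscr P_k$ are formal power series in $q$ with polynomial
coefficients. They depend neither on $V$ nor on the vacuum, and they reduce to
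the classical trace relations at $q=0$.}

\smallskip
\noindent\textbf{H4 (non-triviality).} \emph{In at least one of these vacua,
$\langle S\rangle$ is not identically zero.}

\smallskip
The form of the $\mathscr P_k$ is not assumed. Both H3 and H4 refer only to
the vacua of \eqref{ref} listed in Section \ref{Sstring}. Hypothesis H4 cannot
be dropped, since the classical solution $s=0$, $\nu=N$ satisfies the other
three.

\subsection{The main result}

\noindent\textbf{Theorem.} \emph{Assume H1--H4. There is a number
$\kappa\neq0$, independent of the couplings and of the vacuum, such that all
the vacua of H1, of every type, satisfy}
\be\label{main}\nu_I=N_I\, ,\qquad y_I=(\kappa q)^{d_I}\, .\ee
\emph{Conversely, for any $\kappa\neq0$ the solutions of \eqref{main} satisfy
H1--H4.}

\smallskip
After the rescaling $\kappa q\to q$, these are the Dijkgraaf-Vafa equations.
The function $\wl$ is then the critical value of $\wdv$ up to a constant,
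since the two have the same differential.

We use H2 in the following form. By \eqref{weak} and \eqref{dW},
$\d(\Phi-\wl)=\sum_I(\pi_I\,\d s_I+\sigma_I\,\d\nu_I)$ along any family of
vacua. Hence
\be\label{omega}\sum_I\bigl(\d s_I\wedge\d\pi_I
+\d\nu_I\wedge\d\sigma_I\bigr)=0\, ,\ee
where the term $\d s_I\wedge\d\pi_I$ is omitted if $s_I$ vanishes identically.
Integrability conditions of this kind were also used in \cite{Maz}.

We also use Puiseux's theorem with parameters. Near a generic point of a
smooth hypersurface $\epsilon=0$, each sheet of a finite branched cover is a
holomorphic function of a fractional power of $\epsilon$ and of the other
coordinates.

\subsection{Discussion}

Hypotheses H1 and H2 are the starting point of \cite{F1}, except that we do
not assume $\nu=N$ or $s_I\neq0$. As in \cite{F1}, and unlike \cite{FW},
blocks that are absent classically are given no filling. We do not prove H1.
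Its non-perturbative validity is known for one adjoint field \cite{micro} and
remains an assumption in general. We need it for the whole family
\eqref{Wtree}, including couplings that vanish in the model of interest.

The theorem is stated at small $q$ and extends to strong coupling by analytic
continuation. It does not cover vacua that cannot be reached in this way.

\section{The quantization conditions in the reference family}

\subsection{Presentation of the problem}\label{Sstring}

When $X$ is diagonal with eigenvalues $x_j$, the terms in $Y$ in \eqref{ref}
are
\be\frac12\sum_{j,k}f(x_j-x_k)\,Y_{jk}Y_{kj}\, ,\qquad f(x)=x^2-1\, .\ee
Thus $Y$ can connect eigenvalues that differ by one. Take a block of size
$d_I$ in which only the entries $Y_{j-1,j}$ and $Y_{j,j-1}$ are non-zero, and
let $M_j$ be their product. The superpotential reduces to
\be\label{chain}\sum_{j=0}^{d_I-1}V(x_j)
+\sum_{j=1}^{d_I-1}M_j\,f(x_j-x_{j-1})\, .\ee
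It has critical points $x_j=a_I+j$, $M_j=\frac12\sum_{k<j}V'(a_I+k)$, where
\be V_I'(a_I)=0\, ,\qquad V_I(x)=\sum_{j=0}^{d_I-1}V(x+j)\, .\ee
We call such a block a \emph{string}. It is irreducible if all the $M_j$ are
non-zero. We have $v_I=V_I(a_I)$, and we put $h_I=V_I''(a_I)$. On $E_0$ we
take $X=\diag(b_1,\ldots,b_{d_0})$ and $Y=0$, with the products of the
components of $\tilde Q^1$ and $Q_1$ equal to $-V'(b_A)/U'(b_A)$. This block
is irreducible if these products are non-zero. We put
$B(z)=\prod_{A\leq d_0}(z-b_A)$.

A \emph{string vacuum} is a sum of such irreducible blocks, with $h_I\neq0$
and with all the $a_I$ and $b_A$ distinct modulo $\mathbb Z$. It is
non-degenerate, as the computation below shows. We can prescribe $V$, $V'$ and
$V''$ at $N$ points. Therefore \emph{string vacua of every type exist}, and
the $a_I$, $v_I$, $h_I$ are part of a coordinate system on the space of
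polynomials $V$. In this Section we prove \eqref{main} for string vacua.

\subsection{The reduction of the matrix integral}

We use the gauge symmetry to make $X$ block diagonal. There is an
$n_I\times n_I$ block $X_{I,j}$ close to each $a_I+j$, and a $1\times1$ block
close to each root of $B$. The ghosts give a factor $(x-x')^2$ for each pair
of eigenvalues in different blocks. The action is quadratic in the other
fields. Their massive modes give $1/f(x-x')$ for each pair of eigenvalues and
$1/U(x)$ for each eigenvalue.

Two kinds of modes remain. In a block close to $b_A$, the product
$\tilde Q^1Q_1$ is a Lagrange multiplier that sets the eigenvalue equal to
$b_A$. For adjacent blocks $X'=X_{I,j-1}$ and $X''=X_{I,j}$, the residual
gauge symmetry sets $Y_{j-1,j}=1$, with a constant ghost determinant. Then
$Y_{j,j-1}$ is a Lagrange multiplier for
\be X'^2-2X'X''+X''^2=1\, .\ee
The solution near the vacuum is $X''=X'+1$. The Jacobian is
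$\prod(2-x+x')$, over ordered pairs of eigenvalues of $X'$. Two eigenvalues at
distance $x$ thus contribute
\be\frac1{4-x^2}=-\frac{x^2}{f(x+1)f(x-1)}\, .\ee
Up to a sign, this is the Vandermonde factor of the eliminated block times the
two missing factors $1/f$. In particular, the eigenvalue distributions along a
string are translates of one another, which was an ansatz in \cite{DHKS}.

One matrix $\hat X_I=X_{I,0}$ is left for each string. The total factor for a
pair of eigenvalues of $\hat X_I$ and $\hat X_J$ with difference $x$ is
\be\label{Kdef}K_{IJ}(x)=\prod_{j=0}^{d_I-1}\prod_{k=0}^{d_J-1}
\frac{(x+j-k)^2}{f(x+j-k)}=\frac{x\,(x+d_I-d_J)}{(x+d_I)(x-d_J)}\, .\ee
Let $k_{IJ}=K_{IJ}$ for $I\neq J$, and let
$k_{II}(x)=K_{II}(x)/x^2=1/(x^2-d_I^2)$. We obtain
\be\label{Zred}Z\propto e^{-v_0/g}\int\prod_I\d\hat X_I\,
\exp\Bigl[-\sum_I\Tr\Bigl(\frac{V_I}{g}+\varphi_I\Bigr)(\hat X_I)
+\frac12\sum_{I,J}\sum_{x,x'}\ln k_{IJ}(x-x')\Bigr]\, ,\ee
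where $x$ and $x'$ run over the eigenvalues of $\hat X_I$ and $\hat X_J$, and
\be\varphi_I(x)=\sum_{j=0}^{d_I-1}
\ln\frac{U(x+j)B(x+j+1)B(x+j-1)}{B(x+j)^2}\, .\ee

We have ignored constants raised to the powers $n_In_J$ and $n_I$. These
affect only the one-loop terms, so it suffices to compare those. The integral
\eqref{Zred} gives
\be\label{Dref}D_{IJ}=\frac1{K_{IJ}(a_I-a_J)}\quad(I\neq J)\, ,\qquad
D_{I0}=e^{\varphi_I(a_I)}\, ,\qquad
D_{II}=\frac{h_I}{k_{II}(0)}=-d_I^2h_I\, .\ee
The first two are the coefficients \eqref{Ddef} evaluated in the block
diagonal gauge. For the third we may take $n_I=1$. After dividing by the
torus, the measure on the variables of \eqref{chain} is
$\prod\d x_j\prod\d M_j/\Vol{\rm U}(1)$. The Hessian of \eqref{chain} has
determinant $(-4)^{d_I-1}h_I$. Including the other modes of $Y$ and the
ghosts, we find
\be D_{II}=(-4)^{d_I-1}h_I\,
\frac{\prod_{|j-k|\neq1}f(j-k)}{\prod_{j\neq k}(j-k)^2}\, .\ee
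By the product formula in \eqref{Kdef}, this is $h_I/k_{II}(0)$. Thus
\eqref{Zred} is correctly normalized.

\subsection{The quantum characteristic function}\label{Schar}

Let $\Fb(s,\lambda)$ be the sphere free energy of \eqref{Zred} with
$V_I/g+\varphi_I$ replaced by $(V_I+\lambda\varphi_I)/g$. Then $\Fp=\Fb$ and
$\Fd=\partial_\lambda\Fb-v_0$ at $\lambda=0$. Hence
\be\ln y_I=\delta\,\frac{\partial\Fb}{\partial s_I}\, ,\qquad
\delta=\Bigl(\sum_J\nu_J\frac{\partial}{\partial s_J}
+\frac{\partial}{\partial\lambda}\Bigr)\Big|_{\lambda=0}\, .\ee
The interactions $\ln k_{IJ}$ are regular at the vacuum. For small $s$, each
$\hat X_I$ therefore has an ordinary one-cut density $\rho_I$ of mass $s_I$,
supported near $a_I$. On this cut the saddle point equation is\footnote{We
write the formulas for real cuts. The general case follows by analytic
continuation in the parameters.}
\be\label{saddle}2\int\!\rho_I(x')\ln|x-x'|\,\d x'
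+\sum_J\int\!\rho_J(x')\ln k_{IJ}(x-x')\,\d x'
-V_I(x)-\lambda\varphi_I(x)=\frac{\partial\Fb}{\partial s_I}\, .\ee
The distribution $\tau_I=\delta\rho_I$ has mass $\nu_I$. If $s_I\neq0$, it has
inverse square root singularities at both ends of the cut. We define
\begin{align}
\F_I(z)&=\exp\int\!\tau_I(x)\ln(z-x)\,\d x\, ,\\
\gamma_I(z)&=\exp\Bigl[\varphi_I(z)
-\sum_J\int\!\tau_J(x)\ln k_{IJ}(z-x)\,\d x\Bigr]\, .
\end{align}
The function $\gamma_I$ is holomorphic and non-zero in a fixed disk around
$a_I$. Applying $\delta$ to \eqref{saddle} gives, on the cut,
\be\label{RH}\ln\F_I(x+i0)+\ln\F_I(x-i0)=\ln y_I+\ln\gamma_I(x)\, .\ee
By \eqref{weak}, $u_k=\sum_{A\leq d_0}b_A^k+\sum_{I,j}\int\tau_I(x)(x+j)^k\d x$.
The quantum characteristic function of $X$ is thus
\be\label{Fdef}\F(z)=z^N\exp\Bigl[-\sum_{k\geq1}\frac{u_k}{kz^k}\Bigr]
=B(z)\prod_I\prod_{j=0}^{d_I-1}\F_I(z-j)\, .\ee

In a given vacuum, $s$ and $\nu$ are series in a fractional power of $q$. The
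$k$-th moment of $\tau_I$ around $a_I$ is $O(|s|^{k/2})$. The resolvent
$\R=\F'/\F$ is therefore a series in that power of $q$ whose coefficients are
rational functions of $z$. Its residue at $a_I$ is $\nu_I$. We call such a
series \emph{regular} at a point, or \emph{polynomial}, if all its
coefficients are.

Suppose now that $\nu=N$. Then $\F_I=(z-a_I)^{N_I}+\cdots$ is a series of the
same kind, with poles only at $a_I$. Equations \eqref{Kdef} and \eqref{Fdef}
give
\be\label{gammaid}\frac{\gamma_I(z)}{\F_I(z)^2}=\prod_{j=0}^{d_I-1}
\frac{U(z+j)\,\F(z+j+1)\,\F(z+j-1)}{\F(z+j)^2}\, .\ee
The functions $\F_I^{\pm1}$ are single-valued and bounded near the cut, and by
\eqref{RH} the sum $\F_I+y_I\gamma_I/\F_I$ has no discontinuity. It is thus
holomorphic in the disk, and by continuity this remains true when $s_I=0$.
Expanding on the boundary of the disk, we conclude that
\be\label{local}\F_I+\frac{y_I\gamma_I}{\F_I}\quad
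\text{is regular at } a_I\, .\ee

\subsection{The Coulomb vacuum}\label{SCoul}

Consider the type $d_0=0$, $d_I=N_I=1$, $r=N$. We choose one sheet of quantum
vacua near a generic $V$, so that $s$ and $\nu$ are holomorphic in $V$ and in
a fractional power of $q$.

\subsubsection{The periods are constant}

Since $u_k=\sum_Ia_I^k+o(1)$ as $q\to0$, we can replace the coordinates $a_I$
by $u_1,\ldots,u_N$. Let $\xi$ be one of the vector fields
\be\label{xi}h_J\frac{\partial}{\partial h_J}\quad(\text{for }s_J\not\equiv0)\, ,
\qquad\frac{\partial}{\partial v_J}\quad(\text{for all }J)\, ,\ee
taken at fixed $u_1,\ldots,u_N$ and $q$. By H3, $\xi$ annihilates all the
$u_k$, and hence $\R$. The resolvent determines each $\tau_I$, including the
ends of its cut. It thus determines $\nu_I$ and, through \eqref{RH},
$\ln y_I$. Therefore $\xi\nu_I=\xi\pi_I=0$. Contracting \eqref{omega} with
$\xi$ gives
\be\label{contr}\sum_{I:\,s_I\not\equiv0}(\xi\ln s_I)\,s_I\,\d\pi_I
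-\sum_I(\xi\sigma_I)\,\d\nu_I=0\, .\ee
We have $\xi a_I=o(1)$. Using $\xi\pi_I=0$ in \eqref{yexp} and \eqref{Dref},
we find
\be\xi\ln s_I=\xi\ln h_I+o(1)\, ,\qquad\xi\sigma_I=\xi v_I+o(1)\, .\ee
As $\xi$ runs over \eqref{xi}, the linear system \eqref{contr} is thus
invertible for small $q$. It follows that $\d\pi_I=\d\nu_I=0$, where $\d$
includes the variation of $q$. Hence
\be\label{kappaI}\nu_I=1\, ,\qquad y_I=\kappa_I\,q\, ,\ee
for some constants $\kappa_I$, with $\kappa_I=0$ when $s_I\equiv0$.

\subsubsection{The constants are equal}

By \eqref{kappaI}, $\F=P+O(q)$ with $P(z)=\prod_I(z-a_I)$. Multiplying
\eqref{local} by $\F/\F_I$ and using \eqref{gammaid}, we see that
$\F(z)+y_IU(z)\F(z+1)\F(z-1)/\F(z)$ is regular at $a_I$. The coefficient of
$1/z$ in the large $z$ expansion of $\F$ is the sum of the residues, and so
equals
\be\label{first}-q\sum_I\kappa_I\,
\frac{U(a_I)P(a_I+1)P(a_I-1)}{P'(a_I)}+O(q^2)\, .\ee
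This coefficient is also a polynomial in $u_1,\ldots,u_{N+1}$ that vanishes
classically. By H3 it is $q$ times a polynomial in the $a_I$, up to $O(q^2)$.
But \eqref{first} has a pole at $a_I=a_J$ unless $\kappa_I=\kappa_J$. All the
$\kappa_I$ are therefore equal. We call their common value $\kappa$, and we
put $p=\kappa q$.

\subsection{A generating function for the trace relations}

Let $G(z)=\F(z)/\F(z-1)$. We put $w_0=G$ and, for $k\geq1$,
\be\label{wk}w_k(z)=p^k\,G(z+k)\prod_{j=0}^{k-1}U(z+j)\, ,\qquad
\frac1{w_{-k}(z)}=\frac{p^k}{G(z-k)}\prod_{j=1}^kU(z-j)\, .\ee
With an auxiliary variable $w$, we form the product
\be\label{Theta}\Theta(w,z)=\F(z)\prod_{k\geq1}\Bigl(1-\frac{w_k(z)}w\Bigr)
\prod_{k\leq0}\Bigl(1-\frac w{w_k(z)}\Bigr)\, .\ee
It is a formal power series in $p$, and each order is a Laurent polynomial in
$w$. For $U=1$ it is essentially the product by which Nekrasov and Pestun
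\cite{NP} describe the $\nn=2^*$ curve of \cite{DW}. We borrow only its form.

\smallskip
\noindent\textbf{Lemma.} \emph{In a string vacuum with $\nu=N$, the series
$\Theta$ is polynomial in $z$ if and only if $y_I=p^{d_I}$ for all $I$.}

\smallskip
\noindent\emph{Proof.} Poles can occur only at $b_A+\ell$, with $A\leq d_0$,
and at $a_I+\ell$, where $\ell\in\mathbb Z$.

At $b_A+\ell$ there is a simple pole in $G(z+1-\ell)$, which enters through
$w_{1-\ell}$ if $\ell\leq0$. There is another in $1/G(z-\ell)$, which enters
through $1/w_{-\ell}$ if $\ell\geq0$. The factor $U(z-\ell)$ in \eqref{wk}
cancels each of them, except the pole of $1/w_0$, which is cancelled by
$\F(z)$. So $\Theta$ is always regular at these points.

Near $a_I+\ell$, write $d=d_I$ and evaluate $\F_I$ and $\gamma_I$ at $z-\ell$.
Equation \eqref{Fdef} gives
\be G(z)=\frac{B(z)}{B(z-1)}\prod_J\frac{\F_J(z)}{\F_J(z-d_J)}\, ,\ee
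so only two of the $w_k$ are singular. They have the form
\be w_{-\ell}=p^{-\ell}\alpha\,\F_I\, ,\qquad
w_{d-\ell}=p^{d-\ell}\beta/\F_I\, ,\ee
with $\alpha^{\pm1}$ and $\beta^{\pm1}$ regular. The product in
\eqref{gammaid} telescopes and gives $\beta/\alpha=\gamma_I$. The prefactor
$\F(z)$ contains the singular factor $\F_I$ exactly when $0\leq\ell<d$. In
terms of
\be C_I=\F_I+\frac{p^d\gamma_I}{\F_I}\, ,\ee
the singular factors of $\Theta$ combine into
\be\label{cases}
\begin{array}{ll}
1-p^{-\ell}\alpha\,C_I/w+p^{d-2\ell}\alpha\beta/w^2 &\quad\text{if }\ell<0\, ,\\[3pt]
C_I-p^\ell w/\alpha-p^{d-\ell}\beta/w &\quad\text{if }0\leq\ell<d\, ,\\[3pt]
1-p^{\ell-d}w\,C_I/\beta+p^{2\ell-d}w^2/(\alpha\beta)&\quad\text{if }\ell\geq d\, .
\end{array}\ee
If $C_I$ is regular, $\Theta$ is thus regular for every $\ell$. Conversely,
take $\ell=0$. The product of the other factors is $(\F/\F_I)(1+O(p))$, which
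is regular and has a regular inverse. So the regularity of $\Theta$ implies
that of $C_I$.

Finally, by \eqref{local}, $C_I$ is regular if and only if
$(p^d-y_I)\gamma_I/\F_I$ is. If $p^d\neq y_I$, the lowest order of this series
has a pole of order $N_I$ at $a_I$. This proves the Lemma. \hfill$\square$

\subsection{The other string vacua}

We expand \eqref{Theta} at large $z$, using the first expression in
\eqref{Fdef}. The coefficient of $z^{-l}w^m$, $l\geq1$, is a power series in
$q$ whose coefficients are polynomials in the $u_k$. Substituting \eqref{rel}
turns it into a series $\sum_kq^k\Psi_k(u_1,\ldots,u_N)$, where the
polynomials $\Psi_k$ do not depend on the vacuum.

This series vanishes on the Coulomb sheet, by Section \ref{SCoul} and the
Lemma. On that sheet the classical values of $u_1,\ldots,u_N$ fill an open
set. The first non-zero $\Psi_k$ would vanish on this set, so all the $\Psi_k$
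are zero. Hence \emph{$\Theta$ is polynomial in every string vacuum}.

The coefficient of $w^0$ in $\Theta$ is
\be\label{chi}\F(z)+p\,U(z)\frac{\F(z+1)\F(z-1)}{\F(z)}+O(p^2)\, .\ee
Since it is polynomial, an induction on the order in $q$ shows that all the
coefficients of $\F$ are rational in $z$. The same is then true of
$\ln(\F/\F_{\rm cl})$, where $\F_{\rm cl}$ is the classical characteristic
polynomial. The derivative of a rational function has no residues. Thus $\R$
has its classical residues, which means that $\nu=N$.

The Lemma now applies and gives $y_I=p^{d_I}$. If $\kappa$ were zero, all the
$s_I$ would vanish in all the string vacua, contradicting H4. This proves
\eqref{main} for string vacua.

\section{Arbitrary superpotentials}

\subsection{The vacua of a given type form a connected family}\label{Sconn}

We show that \emph{$\M$ is connected for large enough $L$}.

Let $\mathcal C$ be the set of field configurations on
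$E_0\oplus E_1\oplus\cdots\oplus E_r$ with irreducible and inequivalent
blocks, no equation of motion being imposed. It is a non-empty Zariski open
subset of a vector space. At each point of $\mathcal C$, the equations of
motion $\sum_Kt_K\,\d\mathcal O_K=0$ are linear conditions on the $t_K$. We
first check that their rank is constant.

Let $\mathcal A$ be the algebra of formal products of the fields, that is, the
path algebra of the quiver of the theory. A point of $\mathcal C$ defines a
homomorphism
\be\phi:\ \mathcal A\longrightarrow
\mathcal B=\End(E_0\oplus\mathbb C)\oplus\bigoplus_{I}\End E_I\, .\ee
It is onto by the density theorem, because the blocks are irreducible and
inequivalent. A tangent vector to $\mathcal C$ defines a variation $\dot\phi$.
Suppose that it annihilates the $\mathcal O_K$ of all degrees. Every trace
$\Tr\phi(m)$ is a polynomial in the $\mathcal O_K$, so $\Tr\dot\phi(m)=0$ for
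all $m\in\mathcal A$. For $m'\in\ker\phi$ we get
\be0=\Tr\dot\phi(mm')=\Tr\bigl(\phi(m)\,\dot\phi(m')\bigr)
\quad\text{for all }m\, ,\ee
and thus $\dot\phi(m')=0$. Hence $\dot\phi$ defines a derivation of
$\mathcal B$. All the derivations of a sum of matrix algebras are inner, so
the tangent vector is a gauge transformation.

The $\d\mathcal O_K$ therefore span the annihilator of the gauge directions,
whose dimension is constant on $\mathcal C$. The points where the operators of
degree at most $L$ already span it form a Zariski open set. These sets
increase with $L$ and cover $\mathcal C$, so one of them is $\mathcal C$. For
such $L$, the solutions of the equations of motion form a vector bundle over
$\mathcal C$, which is an irreducible variety. The non-degenerate solutions
form a Zariski open subset, which contains the string vacua. This subset is
connected, and so is its quotient $\M$ by the gauge group.

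The dimension of the bundle is the number of couplings plus the dimension of a
gauge orbit. The degenerate solutions form a gauge invariant subvariety of
lower dimension, whose projection to the space of couplings is thus not dense.
There are finitely many types. So for generic couplings all the vacua are
non-degenerate, as stated in Section 2.1.

\subsection{The propagation of the equations}

We fix a type and a string vacuum of that type. Nearby couplings can be
written as
\be t=t_0+\epsilon\,t_1\, ,\ee
with $t_0$ in the reference family and $t_1$ arbitrary. We treat $t_0$, $t_1$,
$\epsilon$ and a small $q\neq0$ as independent variables. Near a generic point
of $\epsilon=0$, each sheet of quantum vacua is holomorphic in $t_0$, $t_1$,
$q$ and a fractional power $\eta$ of $\epsilon$.

At $\eta=0$ the results of Section 3 apply. There $s_I\neq0$, $\nu_I=N_I$, and
$\pi_I$ is a constant with $e^{\pi_I}=\kappa^{-d_I}$. By \eqref{yexp} and
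\eqref{Dref}, the Jacobian matrix of $(\ln s_I,\sigma_I)$ with respect to
$(\ln h_J,v_J)$, at fixed $a_J$, tends to the identity when $q\to0$. So the
$2r$ functions $s_I$, $\sigma_I$ are independent, even when restricted to
$\eta=0$. Together with $\eta$, they can be completed to a coordinate system
on the sheet.

We now take the wedge product of \eqref{omega} with all but one of the $2r$
forms $\d s_J$, $\d\sigma_J$. A single term survives in each case, and we
obtain
\be\d\pi_I\wedge\bigwedge_J(\d s_J\wedge\d\sigma_J)=0\, ,\qquad
\d\nu_I\wedge\bigwedge_J(\d s_J\wedge\d\sigma_J)=0\, .\ee
Thus $\pi_I$ and $\nu_I$ are locally functions of $s$ and $\sigma$ alone. They
are constant at $\eta=0$, where $(s,\sigma)$ already fills an open set. They
are therefore constant on the sheet. This applies to every sheet, so
\eqref{main} holds in all the vacua above some open set of values of $(t,q)$.

Consider finally the functions $\nu_I-N_I$ and $y_I|_{\nu=N}-(\kappa q)^{d_I}$
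on the cover of H1. For each of them, the elementary symmetric functions of
its values on the different sheets are holomorphic on a neighborhood of $q=0$
in $\M\times\mathbb C$. By Section \ref{Sconn} we can take this neighborhood
to be connected. The symmetric functions vanish on an open subset, and hence
everywhere. This proves \eqref{main}.

\subsection{The converse, and a note on Kovner-Shifman vacua}\label{Snote}

Suppose that the vacua are the solutions of \eqref{main}, with $\kappa\neq0$.
By \eqref{DVexp} they form a cover of degree $\prod_IN_I$, and H1 and H4 hold.
Since $\pi_I$ and $\nu_I$ are locally constant, H2 holds with
$\wl=\Phi-\sum_I\pi_Is_I$. By the Lemma, \eqref{chi} is polynomial in all the
string vacua. The coefficient of $z^{-l}$ in $\F$ is $-u_{N+l}/(N+l)$ plus a
polynomial in the lower traces. The vanishing of the negative powers in
\eqref{chi} can thus be solved for the $u_{N+l}$ order by order in $q$. The
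solution does not involve $V$, which gives H3. The proof of the Theorem is
complete.

The same proof works for $\Na=1$. One drops $Y$, sets $f=1$ and $d_I=1$, and
replaces $\Theta$ by $\F+pU/\F$. This gives back the relation of
\cite{F2,FW}.

The constraints of \cite{F1} admit extra solutions in which $s_I=0$ for some
occupied blocks. They were interpreted there as possible generalized
Kovner-Shifman vacua. Our hypotheses allow such solutions, but \eqref{main}
gives $s_I\neq0$ for every $I$ at small $q\neq0$. Under H1--H3, \emph{a single
non-zero condensate in the reference family forces gluino condensation in
every unbroken factor, in all the theories \eqref{Wtree}}. This extends the
exclusion of such vacua in the pure gauge theory \cite{CDSW}.

\section{Two applications}

\subsection{The theory with two adjoint fields}

Consider $\wt=\Tr\bigl(V_1(X)+V_2(Y)-\mu XY\bigr)$, as in \cite{F1}. The
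equations of motion $V_1'(X)=\mu Y$ and $V_2'(Y)=\mu X$ make $X$ and $Y$
commute. All the blocks thus have $d_I=1$, with eigenvalues $(a_I,a_I')$. Let
$a=a_I-a_J$ and $a'=a_I'-a_J'$ for $I\neq J$. Then
\be H_{IJ}=\mu\begin{pmatrix}a'/a&-1\\-1&a/a'\end{pmatrix}\, ,\qquad
\Delta_{IJ}=a^2+a'^2\, ,\ee
so $D_{IJ}=\mu/(aa')$. With $\kappa=1$, the Theorem gives
\be s_I^{N_I}=q\,\bigl(V_1''(a_I)V_2''(a_I')-\mu^2\bigr)^{N_I}
\prod_{J\neq I}\Bigl[\frac{\mu}{(a_I-a_J)(a_I'-a_J')}\Bigr]^{N_J}
\bigl(1+O(s)\bigr)\, ,\ee
where the corrections are the planar diagrams of the two-matrix model. We have
not used the resolvent of either field in this model. The equations
\eqref{DVeq} remain valid when arbitrary terms such as $\Tr X^2Y^2$ and
$\Tr XYXY$ are added, including in the non-commuting vacua that these terms
create.

\subsection{The vacua of the $\nn=1^*$ theory}

The mass deformation of $\nn=4$ super Yang-Mills can be written as
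\be\wt=\Tr\Bigl(X_3[X,Y]+\frac\mu2X^2-\frac12Y^2+\frac12X_3^2\Bigr)\, .\ee
Shifting $X_3$ by $[X,Y]$ turns its matrix model into \eqref{ref} with
$V=\mu x^2/2$ and $U=1$, which is Hoppe's model \cite{Hoppe}. The classical
vacua are the $N$-dimensional representations of $\mathfrak{sl}_2$, with $N_I$
copies of the irreducible representation of dimension $d_I$. They are
non-degenerate because these representations have no non-trivial first order
deformations. The Theorem thus covers all of them.

Here $a_I=(1-d_I)/2$ and $h_I=\mu d_I$. Two strings overlap when $d_I-d_J$ is
even, so Section 3 alone would not suffice. A small cubic term in $V$
separates them, and \eqref{Dref} holds by continuity. For any partition
$N=\sum_Id_IN_I$ we obtain
\be\label{star}s_I^{N_I}=q^{d_I}\,(-\mu d_I^3)^{N_I}\prod_{J\neq I}
\Bigl(\frac{d_I+d_J}{d_I-d_J}\Bigr)^{2N_J}\bigl(1+O(s)\bigr)\, ,\ee
and
\be\wl=\frac\mu{24}\sum_IN_Id_I(d_I^2-1)+\sum_IN_Is_I+O(s^2)\, .\ee

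As a check, take $r=1$ and $d_1=d$. Then
\be\wl=\frac{\mu N}{24}(d^2-1)-\mu Nd^2\,q^{d^2/N}+\cdots\, .\ee
With $q=e^{2i\pi\tau}$, this is the beginning of the expansion of
$\frac{\mu N}{24}\bigl(d^2E_2(d^2\tau/N)-1\bigr)$. Up to the normalization of
$\mu$ and a vacuum-independent constant, it is the result obtained in
\cite{DHKS} by assuming \eqref{DVeq}. The values for different $d$ are related
by S-duality only if the instanton factor has the same normalization in all
these vacua. The Theorem supplies this common normalization without assuming
S-duality.

\end{document}
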